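\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,booktabs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cs}{\CC^\times}

\begin{document}

\title{Del Pezzo surfaces that degenerate to $\Cs$-surfaces}
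\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, with finitely many exceptions, which qG-deformation families of del Pezzo surfaces with quotient singularities contain a surface with a $\Cs$-action. When the minimal log discrepancy is less than $3/35$, such a degeneration exists unless the anticanonical Hilbert series agrees up to degree ten with one of four rational functions. We describe the surfaces in these four cases, each of which comprises infinitely many families. When the degeneration exists, it can be chosen to be a nef trinomial hypersurface in a toric Fano 3-fold. There is no restriction on the Picard rank or on $h^0(-K)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Corti and Heuberger \cite{CH} classified del Pezzo surfaces with $\frac13(1,1)$ points, and found that three of the $29$ families have no toric degeneration. Here we allow arbitrary quotient singularities and ask for a degeneration with an action of a one-dimensional torus. We do three things:
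\begin{enumerate}[(I)]
\item Characterise the families that have such a degeneration. One criterion is geometric and holds for all families. Another is numerical and holds for all but finitely many.
\item Show that each of these families contains a nef trinomial hypersurface in a toric Fano 3-fold.
\item Describe the remaining families. Apart from finitely many, they form four infinite series.
\end{enumerate}
Table~\ref{tab} displays the four series. The statements are in \S\,\ref{sec:results}, their background is in \S\,\ref{sec:context}, and \S\,\ref{sec:plan} is a guide to the proofs.

\subsection{Results}\label{sec:results}

\subsubsection{The two criteria}

\begin{dfn}
A \emph{del Pezzo surface} is a complex projective surface $X$ with quotient (equivalently, klt) singularities and $-K_X$ ample. It is a \emph{$\Cs$-surface} if it has a nontrivial $\Cs$-action. A \emph{family} is a qG-deformation equivalence class of del Pezzo surfaces.

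We write $P_m=h^0(X,-mK_X)$. The log discrepancy of a prime divisor $E$ over $X$ is denoted by $a(E;X)$, or by $a(E;X,B)$ for a pair, and $\mld X$ is the least value of $a(E;X)$.
\end{dfn}

The numbers $P_m$ are constant on a family. The qG-deformations of a del Pezzo surface are unobstructed (see \cite[Proposition~3.1]{HP} and \cite[Lemma~6]{ACC}), so every member of a family is a degeneration of its general member.

\begin{thm}\label{thm:num}
For a del Pezzo surface $X$ with $\mld X<3/35$, the following are equivalent:
\begin{enumerate}[(a)]
\item the family of $X$ contains a $\Cs$-surface;
\item $P_2\geq1$, or $P_6\geq2$, or $P_3=0<P_{10}$;
\item the series $\sum P_mt^m$ is not congruent modulo $t^{11}$ to any of
\[
\frac1{1-t^3},\qquad\frac1{1-t^4},\qquad\frac1{1-t^6},\qquad\frac1{(1-t^3)(1-t^4)}.
\]
\end{enumerate}
\end{thm}

Del Pezzo surfaces with $\mld\geq 3/35$ are bounded \cite{Al}. Hence:

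\begin{cor}\label{cor:finite}
Conditions (a), (b) and (c) are equivalent for all but finitely many families of del Pezzo surfaces.\qed
\end{cor}

\begin{dfn}
An \emph{anticanonical $\QQ$-divisor} on $X$ is an effective $\QQ$-divisor $B\sim_\QQ-K_X$. A \emph{place} of $B$ is a prime divisor $E$ over $X$ with $a(E;X,B)\leq0$. The surface $X$ is \emph{exceptional} if no anticanonical $\QQ$-divisor has a place.
\end{dfn}

The next two theorems hold without exceptions.

\begin{thm}\label{thm:geom}
A family contains a $\Cs$-surface if and only if one of its members carries an anticanonical $\QQ$-divisor with at least two places.
\end{thm}

In particular, every del Pezzo surface of coregularity zero is qG-deformation equivalent to a $\Cs$-surface. The main step in the proof of both criteria is:

\begin{thm}\label{thm:two}
If $(X,\frac12C)$ fails to be klt for some $C\in|-2K_X|$, then the family of $X$ contains a $\Cs$-surface.
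\end{thm}

\subsubsection{Trinomial models}

\begin{dfn}
A del Pezzo surface $X$ is \emph{trinomial} if it is cut out in a projective toric 3-fold $F$ by a sum of three pairwise coprime monomials in the Cox coordinates, and the class $L$ of these monomials satisfies:
\begin{enumerate}[(a)]
\item $L$ is $\QQ$-Cartier and nef;
\item $-K_F-L$ is ample and restricts to $-K_X$.
\end{enumerate}
\end{dfn}

These are the two positivity conditions that \cite{CH} requires of a good model. They imply that $F$ is Fano. We do not ask that $F$ be simplicial or that $X$ be quasi-smooth.

\begin{thm}\label{thm:tri}
A family contains a $\Cs$-surface if and only if it contains a trinomial surface.
\end{thm}

\subsubsection{The four series}

Let $Q=\PP^1\times\PP^1$, with coordinates $x,w$. Write $\Phi_p$ for the fibre $x=p$ and $E_Q$ for the curve $w^2=x$.

\begin{dfn}\label{dfn:core}
A \emph{core} is a pair $(Z,E)$, consisting of a normal projective surface and an irreducible curve, of one of the following types.
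\begin{itemize}
\item \emph{Elliptic of index $r\in\{3,4,6\}$}: $(Z,E)=(S,\widetilde E)/\mu_r$. Here $S$ is a rational surface with Du Val singularities, $\widetilde E\in|-K_S|$ is a smooth elliptic curve, and $\mu_r$ acts freely in codimension one on $S$ and faithfully on $H^0(\omega_{\widetilde E})$.
\item \emph{Octahedral}: $Z$ has a morphism to $\PP^1$, and $(Z,E)$ is crepant birational over $\PP^1$ to $(Q,\,E_Q+\frac14\Phi_0+\frac23\Phi_1)$.
\end{itemize}
A del Pezzo surface $X$ is \emph{elliptic} or \emph{octahedral} if there are a core of that type and birational morphisms of normal projective surfaces
\[
X\overset{f}{\longleftarrow}Y\overset{g}{\longrightarrow}Z
\]
such that $g$ extracts only divisors of log discrepancy $\leq1$ for $(Z,E)$, and $f$ contracts no curve other than $E$.
\end{dfn}

\begin{thm}\label{thm:series}
\leavevmode
\begin{enumerate}[(1)]
\item If a family contains no $\Cs$-surface, then each of its members is exceptional, elliptic or octahedral.
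\item If $X$ is elliptic or octahedral and $\mld X<1/10$, then its family contains no $\Cs$-surface.
\item Each of the four types of core gives infinitely many families as in (2).
\end{enumerate}
\end{thm}

\subsubsection{Earlier work and the method of proof}

Suppose that the $\alpha$-invariant of $X$ is less than $1$, that is, some anticanonical $\QQ$-divisor is not log canonical. It is known that $X$ then degenerates to a $\Cs$-surface by a special test configuration \cite{LX,Xu}. If $\alpha(X)\geq1$, no such test configuration exists, and one has to move in moduli. Surfaces with $\alpha=1$ are unbounded: Cheltsov, Park and Shramov \cite{CPS} list thirteen infinite series of them among weighted hypersurfaces. The new part of our criteria is the treatment of $\alpha=1$.

The closest work on degenerations concerns smooth del Pezzo surfaces and their limits; see Hacking--Prokhorov \cite{HP}, Peng \cite{Pe} and Moraga--Z\'u\~niga \cite{MZ}. The $\Cs$-surfaces themselves are well understood. We use their description by Ilten, Petersen and S\"u{\ss} \cite{IS,PS} and the deformations of Ilten and Vollmert \cite{IV}. Their trinomial equations are familiar from the theory of Cox rings \cite{HHS}.

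The study of a place by the minimal model program goes back to Keel--McKernan \cite{KM} and to Shokurov's theory of complements \cite{Sh,Pr}. The proof of theorem~\ref{thm:two} uses a version of the local Torelli theorem for anticanonical pairs; compare \cite{Fr,GHK}. We combine it with the klt limits of Li and Xu \cite{LX} and with Morse theory on affine surfaces to make a Betti number drop. An infinite descent then gives the theorem.

The constant $3/35$ is due to Liu and Shokurov \cite{LS}. Their computer-assisted result enters only in the last paragraph of the paper. For corollary~\ref{cor:finite}, the boundedness of exceptional surfaces \cite{Sh} would suffice in its place.

\subsection{Context}\label{sec:context}

The program of \cite{ACC} classifies a family by the Fano polygons of its toric members; see also \cite{Co}. It cannot reach families with $P_1=0$. Corti and Heuberger ask how general this approach to mirror symmetry is. They observe that their three families with $P_1=0$ still contain toric complete intersections, to which the Hori--Vafa construction applies.

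Our results show how far this observation extends. With trinomial hypersurfaces in place of toric surfaces, one reaches every family outside the four series and a finite set. No other torus degeneration with quotient singularities reaches more.

We do not classify the exceptional surfaces, we do not decide when two trinomial surfaces lie in the same family, and we prove nothing about quantum periods.

\subsection{Plan of the paper}\label{sec:plan}

Section~\ref{sec:tables} tabulates the numerical data. Section~\ref{sec:constr} proves theorem~\ref{thm:tri} and constructs the four series. Section~\ref{sec:inv} computes the $P_m$. Section~\ref{sec:periods} contains the main argument, the proof of theorem~\ref{thm:two}. Section~\ref{sec:mmp} produces the cores, and \S\,\ref{sec:end} assembles the proofs. We use \cite{Ko} for adjunction, dlt modifications and the local structure of surface pairs.

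\section{Tables}\label{sec:tables}

The upper half of table~\ref{tab} concerns the cores. It gives the orders of the singular points of $Z$ on $E$, and the numbers $h^0(Z,-m(K_Z+E))$. By proposition~\ref{pro:Pcore}, these are the $P_m$ of any del Pezzo surface with that core and $\mld<1/10$.

The lower half concerns the only $\Cs$-surfaces that can have $P_2=0$. It gives the multiplicities $l_p>1$, defined in \S\,\ref{sec:data}, and the dimension of the invariant part of $H^0(X,-mK_X)$. These numbers are computed in the proof of proposition~\ref{pro:Pcstar}.

\begin{table}[ht]
\centering
\caption{The four series, and the $\Cs$-surfaces closest to them}\label{tab}
\begin{tabular}{llcccccccccc}
\toprule
Type&Orders&$m=1$&2&3&4&5&6&7&8&9&10\\
\midrule
elliptic, $r=3$&$(3,3,3)$&0&0&1&0&0&1&0&0&1&0\\
elliptic, $r=4$&$(2,4,4)$&0&0&0&1&0&0&0&1&0&0\\
elliptic, $r=6$&$(2,3,6)$&0&0&0&0&0&1&0&0&0&0\\
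octahedral&$(2,3,3)$&0&0&1&1&0&1&1&1&1&1\\
\midrule
$\Cs$-surface&$(2,3,3)$&0&0&1&1&0&2&1&1&2&2\\
$\Cs$-surface&$(2,3,4)$&0&0&0&1&0&1&0&1&1&1\\
$\Cs$-surface&$(2,3,5)$&0&0&0&0&0&1&0&0&0&1\\
\bottomrule
\end{tabular}
\end{table}

\section{Constructions}\label{sec:constr}

In \S\,\ref{sec:data} we describe the anticanonical ring of a $\Cs$-surface, and in \S\,\ref{sec:tri} we deduce theorem~\ref{thm:tri}. Elliptic and octahedral surfaces are built in \S\,\ref{sec:cores}. In \S\,\ref{sec:examples} we apply the main theorems to some known families.

\subsection{$\Cs$-surfaces}\label{sec:data}

\begin{dfn}\label{dfn:datum}
A \emph{Fano datum} consists of an interval $J=[-a_+,a_-]$, with $a_\pm\in\QQ_{>0}$, and functions $\varphi_p\colon J\to\RR$ for $p\in\PP^1$, almost all zero, such that:
\begin{enumerate}[(i)]
\item $\varphi_p(u)$ is the maximum of finitely many functions $(l-1-du)/l$, with $l\geq1$ and $d$ coprime integers;
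\item $\delta=2-\sum_p\varphi_p$ is positive on the interior of $J$;
\item at each endpoint $u$ of $J$, either $\delta(u)=0$ or $|u|=1$.
\end{enumerate}
Its ring is $R=\CC\oplus\bigoplus R_{m,u}z^u$, summed over $m\geq1$ and $u\in mJ\cap\ZZ$. Here $R_{m,u}$ is the space of rational sections $s$ of $-mK_{\PP^1}$ with $\ord_ps\geq m\varphi_p(u/m)$ for all $p$.
\end{dfn}

Let $l_p$ be the largest $l$ that occurs in $\varphi_p$. Then $\varphi_p(0)=1-1/l_p$, and (ii) gives
\begin{equation}\label{eq:plat}
\sum_p(1-1/l_p)<2.
\end{equation}

\begin{lem}\label{lem:datum}
The anticanonical rings of del Pezzo $\Cs$-surfaces, graded by degree and weight for an effective action, are exactly the rings of Fano data. Every such surface has an anticanonical $\QQ$-divisor with two places.
\end{lem}

\begin{proof}
Let $X$ be a normal projective rational surface with an effective $\Cs$-action. Its function field is $\CC(\PP^1)(z)$, with $z$ of weight one. An invariant prime divisor is either \emph{vertical}, with $\ord(hz^u)=l\ord_ph+du$ for some $p$ and coprime $l\geq1$, $d$, or one of two \emph{horizontal} divisors $E^\pm$, with $\ord(hz^u)=\pm u$. The divisors $E^\pm$ may be exceptional over $X$.

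A rational section of $-mK_X$ of weight $u$ has the form $sz^u(dz/z)^{-m}$. Its orders along vertical and horizontal divisors on $X$ are, respectively,
\begin{equation}\label{eq:ord}
l(\ord_ps-m)+du+m\qquad\text{and}\qquad\pm u+m.
\end{equation}
If $K_X$ is $\QQ$-Cartier, the pullback of the section has order $\pm u+m\,a(E^\pm;X)$ along $E^\pm$.

Suppose that $X$ is del Pezzo. Put $a_\pm=a(E^\pm;X)$, and define $\varphi_p$ by the pairs $(l,d)$ of the vertical divisors over $p$. All weights of $H^0(-mK_X)$ lie in $mJ$, so \eqref{eq:ord} identifies the anticanonical ring with $R$. A multiple of $-K_X$ is free, so $\delta\geq0$ at both endpoints. The function $\delta$ is concave, and is not identically zero because $-K_X$ is big. This gives (ii). If $\delta>0$ at an endpoint, the vertical conditions can be met by sections whose weights lie just beyond it. The corresponding horizontal divisor must then lie on $X$, which gives (iii).

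Conversely, a suitable multiple of a Fano datum is a divisorial polytope. By \cite{IS,PS}, $X=\Proj R$ is a normal projective surface. Its invariant prime divisors correspond to the linear pieces of the $\varphi_p$ and to the endpoints of $J$ with $\delta>0$. By \eqref{eq:ord}, the polarisation is $-K_X$ and $R$ is the anticanonical ring. It follows that $a(E^\pm;X)=a_\pm>0$.

Take a general $s\in R_{m,0}$ with $m$ large and divisible, and let $mB$ be its divisor on $X$. Then $(X,B)$ is crepant birational to the product of $(\PP^1,\frac1m\dv s)$ and $(\PP^1,0+\infty)$. The first factor is klt because $\varphi_p(0)<1$. So the places of $B$ are exactly $E^+$ and $E^-$. As $a_\pm>0$, this also shows that $X$ is klt.
\end{proof}

\subsection{Trinomial hypersurfaces}\label{sec:tri}

\begin{proof}[Proof of theorem~\ref{thm:tri}]
A trinomial hypersurface is preserved by the subtorus on which the ratios of its three monomials are trivial. So it is a $\Cs$-surface. For the converse, start with a Fano datum.

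\paragraph{Reduction to three points}
By \eqref{eq:plat}, there are distinct points $p_0,p_1,p_2$ such that $l_p=1$ for all other $p$. Let $q_1,\dots,q_k$ be the other points with $\varphi_q\neq0$. The functions $\varphi_{q_j}$ are maxima of linear functions with integer slopes.

Let $(q_1,\dots,q_k)$ vary over $T=(\PP^1)^k$, and add the functions when points collide. Conditions (i)--(iii) are preserved. Since the numbers $m\varphi_{q_j}(u/m)$ are integers, the spaces $R_{m,u}$ are the spaces of sections, fibre by fibre, of a line bundle on $\PP^1\times T$. They therefore form a vector bundle on $T$. The resulting algebra is finitely generated, because multiplication of sections of line bundles of nonnegative degree on $\PP^1$ is surjective. By lemma~\ref{lem:datum}, its $\Proj$ is a qG-family of del Pezzo surfaces. We pass to the fibre where all $q_j=p_0$. Only three functions $\varphi_i=\varphi_{p_i}$ remain, some of which may be zero.

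\paragraph{The embedding}
Choose linear forms $y_i$ on $\PP^1$ that vanish at $p_i$ and satisfy $y_0+y_1+y_2=0$. Consider the rational 3-dimensional polytope
\[
\Pi=\{(v_0,v_1,v_2,u)\mid v_0+v_1+v_2=2,\ u\in J,\ v_i\geq\varphi_i(u)\},
\]
and let $F$ be its polarised toric 3-fold. The monomials $y^vz^u$ given by the lattice points of $m\Pi$ span the degree $m$ part of $R$. Thus $X=\Proj R$ is embedded in $F$ as the closure of the surface $y_0+y_1+y_2=0$ in the torus.

The facets of $\Pi$ are given by $l(v_i-1)+du\geq-1$, for each linear piece of $\varphi_i$, and by $\pm u\geq-1$, for each endpoint with $\delta>0$. The linear parts of these inequalities are primitive. Let $M_i$ be the product of the $l$-th powers of the Cox coordinates attached to the pieces of $\varphi_i$. Then $y_i/y_j=M_i/M_j$, so $X$ has equation $M_0+M_1+M_2=0$. Translating $\Pi$ by $(0,-1,-1,0)$ and reading off the inequalities shows that its ample class is $-K_F-L$, where $L$ is the class of $M_0$. This class restricts to $-K_X$ by construction.

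\paragraph{Nefness}
The common zeros of the $M_i$ correspond to the faces of $\Pi$ on which $v_i=\varphi_i(u)$ for all $i$, that is, $\delta(u)=0$. By (ii), these faces are vertices over endpoints of $J$. Exactly three facets meet at such a vertex, so $F$ is $\QQ$-factorial there. Everywhere else some $M_i$ generates $L$. Hence $L$ is $\QQ$-Cartier and has finite base locus, so it is nef.
\end{proof}

\subsection{Elliptic and octahedral surfaces}\label{sec:cores}

For a core $(Z,E)$ we write $N=-(K_Z+E)$. On $Q$, we have
\begin{equation}\label{eq:omega}
\dv\omega=-E_Q-\Phi_\infty,\qquad\text{where}\quad\omega=\frac{dx\wedge dw}{w^2-x}.
\end{equation}
The fibres $\Phi_0,\Phi_\infty$ are simply tangent to $E_Q$, and the other fibres are transverse to it. So the different of $(Q,E_Q+\sum c_p\Phi_p)$ on $E_Q$ has coefficients $2c_0$, $2c_\infty$, and $c_p$ (twice) for each $p\neq0,\infty$.

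\begin{lem}\label{lem:core}
For a core, $N$ is nef and $N^2=0$. The series $\sum h^0(mN)t^m$ is $1/(1-t^r)$ in the elliptic case and $1/((1-t^3)(1-t^4))$ in the octahedral case. For every effective $\Gamma\sim_\QQ N$, the only divisor of log discrepancy $\leq0$ for $(Z,E+\Gamma)$ is $E$.
\end{lem}

\begin{proof}
In the elliptic case, $N$ is torsion of order $r$. Thus $\Gamma=0$, and $(Z,E)$ is plt because $(S,\widetilde E)$ is.

In the octahedral case, \eqref{eq:omega} shows that $N$ is the pullback of $[\infty]-\frac14[0]-\frac23[1]$, which has degree $\frac1{12}$. So $h^0(mN)$ is the number of integers in $[m/4,m/3]$. This is the number of nonnegative solutions of $3i+4j=m$. The pair $(Z,E+\Gamma)$ is crepant birational to $(Q,E_Q+\sum c_p\Phi_p)$ with $c_0\leq\frac13$, $c_\infty\leq\frac1{12}$ and all $c_p\leq\frac34$. The latter is plt by inversion of adjunction.
\end{proof}

\begin{lem}\label{lem:exist}
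There is a core of each of the four types such that $E^2>0$, $N+E$ is ample, and $Z$ is singular at some point of $E$.
\end{lem}

\begin{proof}
For $r=3,4,6$, let $S$ be the smooth toric del Pezzo surface with $r$ boundary curves and a rotational symmetry of order $r$. The rotation acts freely in codimension one and preserves the invariant 2-form of the torus. Let $\zeta$ be a primitive cube root of unity, and define $\widetilde E$ by:
\begin{align*}
r=3:&\quad x^3+\zeta y^3+\zeta^2z^3=0&&\text{on }\PP^2;\\
r=4:&\quad(x-x^{-1})+i(y-y^{-1})=0&&\text{on }\PP^1\times\PP^1;\\
r=6:&\quad(x-x^{-1})+\zeta(y-y^{-1})+\zeta^2(z-z^{-1})=0&&\text{on the torus }xyz=1.
\end{align*}
The rotation multiplies each equation by a primitive $r$-th root of unity. Smoothness of $\widetilde E$ is immediate, except on the torus for $r=6$. At a singular point there, $x+x^{-1}$, $\zeta(y+y^{-1})$ and $\zeta^2(z+z^{-1})$ would have a common value $\lambda$. The three terms $\tau_j$ of the equation would then satisfy $\tau_j^2=\lambda^2-4\zeta^{2j}$. Since $\sum\tau_j=0$, we have $(\sum\tau_j^2)^2=4\sum_{j<k}\tau_j^2\tau_k^2$, that is, $9\lambda^4=12\lambda^4$. So $x,y,z\in\{\pm i\}$, which contradicts $xyz=1$.

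In each quotient $E$ is ample. The rotation has a fixed point on $\widetilde E$, which gives a singular point of $Z$.

For the octahedral type, make two weighted blow-ups of $Q$. At $(0,0)$, give $(w,\,w^2-x)$ the weights $(2,5)$. At $(1,1)$, give $(x-1,\,w^2-x)$ the weights $(3,1)$. Both exceptional curves have log discrepancy $1$ for $(Q,E_Q+\frac14\Phi_0+\frac23\Phi_1)$. Contract the strict transforms of $\Phi_0$ and $\Phi_1$. The result is a core of Picard rank two with $E^2=4-\frac52-\frac13+\frac13=\frac32$. The classes $N$ and $E$ are nef and not proportional, so their sum is ample. The different on $E$ is nonzero, so $E$ contains a singular point.
\end{proof}

\begin{pro}\label{pro:infinite}
For each of the four types there is a sequence of del Pezzo surfaces of that type along which $\mld X\to0$ and $K_X^2\to0$.
\end{pro}

\begin{proof}
Take a core as in lemma~\ref{lem:exist}. Near a singular point on $E$, the surface $Z$ is $\frac1k(1,q)$ with $k\geq2$, and $E$ is the zero locus of the second coordinate. For large $\beta\in\frac qk+\ZZ$, let $g\colon Y\to Z$ be the blow-up with weights $(\frac1k,\beta)$. Let $G$ be its exceptional curve and $E_Y$ the strict transform of $E$. With $c=1-\frac1k$, we have
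\[
-(K_Y+E_Y)=g^*N+cG,\qquad G\cdot E_Y=1,\qquad G^2=-1/\beta,\qquad E_Y^2=E^2-\beta.
\]
Put
\[
a=\frac{N\cdot E+c}{\beta-E^2},\qquad A=-(K_Y+(1-a)E_Y)=g^*N+cG+aE_Y.
\]
Then $A\cdot E_Y=0$ and $A\cdot G=a-c/\beta>0$. On any other curve all three summands of $A$ are nonnegative, and they are not all zero because $N+E$ is ample. Moreover
\[
A^2=a\,N\cdot E+c(a-c/\beta)>0.
\]
By the base point free theorem, $A$ defines the contraction of $E_Y$ to a del Pezzo surface $X$ with $a(E;X)=a$ and $K_X^2=A^2$. Both numbers tend to zero as $\beta\to\infty$.
\end{proof}

\subsection{Some known families}\label{sec:examples}

The three families of \cite{CH} with no toric degeneration all contain $\Cs$-surfaces.

A surface in $X_{5,2/3}$ is obtained from five general lines in $\PP^2$ by blowing up their intersections and contracting the lines. Doubling one line gives a sextic, which induces a curve $C$ as in theorem~\ref{thm:two}. The family $X_{6,1}$ is obtained in the same way from a grid of $3+3$ lines on $\PP^1\times\PP^1$. There we double one line of each ruling. The family $X_{4,1/3}$ contains the surface
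\[
y_0y_1=c_1(x_0,x_1),\quad y_2^2=c_2(x_0,x_1)\qquad\text{in }\PP(2,2,3,3,3),
\]
with $c_1,c_2$ general cubics. It is quasi-smooth away from two points of type $D_4/\mu_3$, and $\Cs$ acts on $y_0,y_1$ with weights $1,-1$.

Next consider the thirteen series in \cite[Corollary~1.2.4]{CPS}, with the parameter large. The three whose smallest weight is $2$ or $4$ have $P_2=1$, so they degenerate to $\Cs$-surfaces. The other ten do not, since their Hilbert series begin like $1/(1-t^3)$ or $1/(1-t^4)$.

\section{Invariants}\label{sec:inv}

We show that the first ten numbers $P_m$ separate $\Cs$-surfaces from elliptic and octahedral surfaces of small $\mld$.

\begin{pro}\label{pro:Pcstar}
Every del Pezzo $\Cs$-surface satisfies condition (b) of theorem~\ref{thm:num}.
\end{pro}

\begin{proof}
By lemma~\ref{lem:datum},
\[
\dim R_{m,0}=\max\Bigl(0,\ 1+2m-\sum_p\lceil m(1-1/l_p)\rceil\Bigr).
\]
Consider the list of those $l_p$ that exceed $1$. If it has at most two entries, or is $(2,2,k)$, then $R_{2,0}\neq0$. Otherwise, by \eqref{eq:plat}, it is $(2,3,k)$ with $k\in\{3,4,5\}$, and the formula gives the lower half of table~\ref{tab}.

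In these cases $R_{6,0}$ and $R_{10,0}$ are nonzero, so we are done if $P_3=0$. If $R_{3,0}\neq0$, then $k=3$ and $P_6\geq2$. If $R_{3,u}\neq0$ for some $u\neq0$, then $R_{6,2u}\neq0$ and again $P_6\geq2$.
\end{proof}

\begin{pro}\label{pro:Pcore}
If $X$ is elliptic or octahedral and $\mld X<1/10$, then $P_m=h^0(Z,mN)$ for $m\leq10$.
\end{pro}

\begin{proof}
Put $a=a(E;X)$. By definition~\ref{dfn:core},
\[
-f^*K_X=-(K_Y+E)+aE,\qquad-(K_Y+E)=g^*N+G,
\]
with $G$ effective and $g$-exceptional. Hence $P_m=h^0(Y,-m(K_Y+E))=h^0(Z,mN)$ whenever $ma<1$. It remains to show that $a<1/10$.

Let $n=r$ in the elliptic case and $n=3$ in the octahedral case. A nonzero section of $nN$ gives an anticanonical $\QQ$-divisor $B$ on $X$ with $n(K_X+B)\sim0$. By lemma~\ref{lem:core}, its only place is $E$. Every other divisor $E'$ therefore has $a(E';X)\geq a(E';X,B)\geq1/n\geq1/6$. So $a=\mld X$.
\end{proof}

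\section{Periods}\label{sec:periods}

Throughout this section and the next, $\fF$ is a family that contains no $\Cs$-surface. A \emph{2-pair} is a pair $(X,B)$ with $X\in\fF$ and $2B\in|-2K_X|$, such that $B$ has a place. Theorem~\ref{thm:two} says that 2-pairs do not exist.

We attach a positive integer $b_2$ to each 2-pair. We show that the complement of $B$ can be smoothed, that $b_2\geq2$ once it is smooth, and that $b_2$ can then be lowered by a degeneration.

\subsection{Families without $\Cs$-surfaces}

We use three known results on klt Fano varieties.
\begin{enumerate}[(A)]
\item (Zhuang; see \cite[Theorem~4.12]{Xu}.) Let $B$ be an anticanonical $\QQ$-divisor and $t<1$. If $(X,tB)$ is log canonical with exactly one log canonical place, then $X$ has a nontrivial special test configuration. Its central fibre is a klt Fano variety with a nontrivial $\Cs$-action.
\item (\cite[Theorem~1.5]{LZ}.) If $\alpha(X)>\frac12$, then $\Aut X$ is finite.
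\item (\cite[Theorem~1]{LX}.) After a finite base change, a qG-family of klt Fano varieties over a smooth curve extends to such a family over the smooth completion of the curve.
\end{enumerate}

\begin{lem}\label{lem:weak}
Let $X\in\fF$, let $B$ be an anticanonical $\QQ$-divisor on $X$, and put $V=X\setminus\Supp B$.
\begin{enumerate}[(1)]
\item The pair $(X,B)$ is log canonical, and $\Aut X$ is finite.
\item Let $W$ be a normal $\QQ$-factorial projective surface containing $V$, and let $G\subset W\setminus V$ be a curve. If some place $E$ of $B$ is a curve on $W$ not contained in $G$, then $G$ is negative semidefinite.
\end{enumerate}
\end{lem}

\begin{proof}
If $(X,B)$ were not log canonical, its log canonical threshold would be less than $1$. Tie-breaking would then give a pair as in (A), and $\fF$ would contain a $\Cs$-surface. So $\alpha(X)\geq1$, and (B) applies.

If $G$ is not negative semidefinite, it supports an effective divisor $A$ with $A^2>0$. Then $A$ is big, so $|mA-E|\neq\emptyset$ for some $m$. This gives a nonzero regular function $h$ on $V$ that vanishes along $E$. For small rational $\epsilon>0$, the divisor $B+\epsilon\dv h$ on $X$ is effective and is not log canonical along $E$. This contradicts (1).
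\end{proof}

\subsection{The double cover}

Let $(X,B)$ be a 2-pair, and let $\sigma$ be a rational bicanonical form with $\dv\sigma=-2B$. Choose a dlt modification $\rho\colon(Y,B_Y)\to(X,B)$. The coefficients of $B_Y$ are $\frac12$ or $1$, and all exceptional curves have coefficient $1$.

Let $\pi\colon S\to Y$ be the normalised double cover defined by $\Omega=\sqrt\sigma$. It consists of two copies of $Y$ if $\sigma$ is a square. Let $\iota$ be its involution, so that $\iota^*\Omega=-\Omega$. Superscripts $\pm$ denote eigenspaces of $\iota$.

In codimension one, $\pi$ is branched exactly along the curves of coefficient $\frac12$. With $D=\pi^{-1}\lfloor B_Y\rfloor$, we have $\dv\Omega=-D$ and $K_S+D=\pi^*(K_Y+B_Y)$. Over a node of $\lfloor B_Y\rfloor$ the cover is \'etale, and elsewhere $(S,D)$ is plt. Since $K_S+D$ is Cartier, $D$ is a normal crossing curve in the smooth locus of $S$, and $U=S\setminus D$ has Du Val singularities.

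Finally, put $V=X\setminus\Supp B=Y\setminus\Supp B_Y$ and $V'=\pi^{-1}(V)$. Both are affine. We write
\[
H=H^2(V',\QQ)^-,\qquad b_k=b_k(X,B)=\dim H^k(V',\QQ)^-.
\]
Thus $b_0=1$ if $\sigma$ is a square, and $b_0=0$ otherwise. We denote the topological Euler number by $e$.

\begin{lem}\label{lem:hodge}
\leavevmode
\begin{enumerate}[(1)]
\item $H^q(S,\Theta_S(-\log D))^+\cong\Gr^1_FH^{q+1}(V')^-$, and this vanishes for $q\neq1$.
\item $b_1=0$ and $H^1(\oo_S)=H^2(\oo_S)=0$. If $V$ is smooth, then $e(V)=b_0+b_2$.
\item $F^2H=\CC\,\Omega$ and $F^1H=H_\CC$. The subspace $W_2H$ has type $(1,1)$. The quotient $H/W_2H$ either has rank one and type $(2,2)$, or has rank two and types $(2,1),(1,2)$. In the first case $D$ has a node.
\end{enumerate}
\end{lem}

\begin{proof}
The involution fixes $U\setminus V'$ pointwise, so $H^k_c(V')^-=H^k_c(U)^-$. Poincar\'e duality, valid for quotient singularities, gives $H^k(U)^-=H^k(V')^-$. By Hodge theory for V-manifolds \cite[\S\,1]{St},
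\[
\Gr^p_FH^{p+q}(U)=H^q(S,\Omega^{[p]}_S(\log D)),
\]
where the brackets denote reflexive differentials. Contraction with $\Omega$ identifies $\Theta_S(-\log D)$ with $\Omega_S^{[1]}(\log D)$ and exchanges the two eigenspaces. This gives the isomorphism in (1).

The group vanishes for $q=2$ because $V'$ is an affine surface. It vanishes for $q=0$ because an invariant vector field on $S$ descends to $X$, and $\Aut X$ is finite.

Since $H^1(U,\CC)=F^1+\overline{F^1}$, it follows that $b_1=0$. Hence $H^1(\oo_S)^-=0$, while $H^1(\oo_S)^+=H^1(\oo_Y)=0$. The group $H^2(\oo_S)$ is dual to $H^0(\oo_S(-D))=0$. If $V$ is smooth, $\iota$ acts freely on $V'$, so both eigenspaces of $H^*(V')$ have Euler characteristic $e(V)$. This proves (2).

Next, $F^2H=H^0(K_S+D)^-=\CC\,\Omega$ and $\Gr^0_FH=H^2(\oo_S)^-=0$. The weights of $H$ lie between $2$ and $4$, so Hodge symmetry leaves only the types listed in (3). The part of weight $4$ comes from the nodes of $D$.
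\end{proof}

\subsection{Deformations}

Call a deformation of $(S,D,\iota)$ \emph{allowed} if it is locally trivial at every point outside $V'$. The local-to-global obstructions lie in $H^2(\Theta_S(-\log D))^+=0$. So any equivariant deformation of the singular points of $V'$ is induced by an allowed deformation. Likewise, the locally trivial deformations are unobstructed, with tangent space $H^1(\Theta_S(-\log D))^+$. All these deformations are projective, because $H^2(\oo_S)=0$, and so they can be algebraised.

\begin{lem}\label{lem:down}
Let $(\mathcal S,\mathcal D,\iota)\to T$ be an allowed deformation over a smooth pointed curve. Over an \'etale neighbourhood of the base point, there is a qG-deformation of $X$ carrying a family of 2-pairs $(X_t,B_t)$ whose double covers are the $(S_t,D_t)$.
\end{lem}

\begin{proof}
The quotient $\mathcal Y=\mathcal S/\iota$ is a deformation of $Y$, locally trivial along $B_Y$. The divisor $K_{\mathcal Y}$ is $\QQ$-Cartier along $B_Y$ by local triviality, and elsewhere because $\mathcal S$ is Gorenstein. The $\rho$-exceptional curves $E_i$ are components of $\lfloor B_Y\rfloor$, so they deform to $\QQ$-Cartier divisors $\mathcal E_i$.

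Write $\rho^*K_X=K_Y+\sum e_iE_i$ and put $\mathcal L=-m(K_{\mathcal Y}+\sum e_i\mathcal E_i)$, with $m$ sufficiently divisible. The bundle $\mathcal L|_Y=\rho^*(-mK_X)$ is free, and its powers have no higher cohomology. So $\mathcal L$ defines a contraction $\mathcal Y\to\mathcal X$ onto a flat deformation of $X$, and it contracts the $\mathcal E_i$.

It contracts no other curve in a nearby fibre, because $k\mathcal L-\sum n_i\mathcal E_i$ is relatively ample for suitable $k,n_i>0$. Hence $-mK_{\mathcal X}$ is a relatively ample Cartier divisor, and $X_t\in\fF$.

Since $H^1(\oo_S)=0$, the form $\Omega$ extends to an anti-invariant generator of $K_{\mathcal S/T}+\mathcal D$. Its square descends to $\mathcal X$ and defines $B_t$. The components of $D_t/\iota$ are places of $B_t$.
\end{proof}

\begin{pro}\label{pro:smooth}
For every 2-pair $(X,B)$ there is a 2-pair $(X_1,B_1)$ with $V_1$ smooth, with the same $b_0$, and with
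\[
2e(V_1)=e(V')+\mu,
\]
where $\mu$ is the sum of the Milnor numbers of the singular points of $V'$.
\end{pro}

\begin{proof}
A fixed point of $\iota$ on $V'$ lies over a klt singularity of index two, which is of the form $\frac1{4n}(1,2n-1)$. Locally, $V'$ is given by $xy=z^{2n}$ and $\iota$ changes the sign of all three coordinates. The involution acts freely on the smoothing $xy=z^{2n}+t$. The other singular points of $V'$ are exchanged in pairs, so they too can be smoothed equivariantly. Extend these smoothings to an allowed deformation and apply lemma~\ref{lem:down}.
\end{proof}

\subsection{The case $b_2=1$}

\begin{pro}\label{pro:rigid}
If $(X,B)$ is a 2-pair with $V$ smooth, then $b_2\geq2$.
\end{pro}

\begin{proof}
Suppose not. By lemma~\ref{lem:hodge}(3), $b_2=1$ and $\lfloor B_Y\rfloor$ has a node. Let $G$ be the union of the curves of coefficient $\frac12$ in $B_Y$. After blowing up the node, we may assume that some component $E$ of $\lfloor B_Y\rfloor$ is disjoint from $G$.

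The curve $Y\setminus V$ is connected, because $V$ is affine. So each connected component of $G$ meets a component of $\lfloor B_Y\rfloor$ other than $E$. By lemma~\ref{lem:weak}(2), it is a proper part of a connected negative semidefinite curve. It is therefore negative definite.

Pulling back $K_X+(1-\epsilon)B$ shows that $Y$ is of Fano type, so $G$ can be contracted projectively. Contract it and take a dlt modification. We obtain a dlt pair $(W,\Delta)$ with $\Delta$ reduced, $W\setminus\Delta=V$ and $2(K_W+\Delta)\sim0$. All components of $\Delta$ are places of $B$.

The curve $\Delta$ is connected and has a node. By adjunction, each component is rational and has a different of degree two. The coefficients of the different are $1$ at nodes and $\frac12$ at singular points of $W$, which are of type $A_1$. Let $\Delta_1,\dots,\Delta_n$ be the components, and put $d_i=\Delta_i^2$. There are two possibilities.

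\paragraph{Case 1: a cycle}
Here $W$ is smooth and rational, so $K_W+\Delta\sim0$. Thus $b_0=1$ and $e(V)=2$. Noether's formula gives $\Delta^2=K_W^2=10-n$, that is,
\[
\textstyle\sum d_i=10-3n.
\]

\paragraph{Case 2: a chain with two $A_1$ points on each end component}
Here $K_W+\Delta$ is not Cartier, so $b_0=0$ and $e(V)=1$. The minimal resolution of $W$ has Euler number $n+6$. Hence $\Delta^2=K_W^2=6-n$, that is,
\[
\textstyle\sum d_i=8-3n.
\]

In both cases the $d_i$ are integers. As long as $n\geq3$, contract any component with $d_i=-1$ that is not an end of the chain. This keeps us in the same case.

If we reach $n=2$, then $d_1+d_2$ is $4$ or $2$. So some $d_i$ is positive, contrary to lemma~\ref{lem:weak}(2).

If we stop with $n\geq3$, the same lemma shows that any two adjacent components are negative semidefinite. So all $d_i$ are negative. It follows that $d_i\leq-1$ at the ends of a chain and $d_i\leq-2$ otherwise. Then $\Delta\cdot\Delta_i\leq0$ for all $i$, and $\Delta$ is negative semidefinite. This is impossible for the complement of an affine surface.
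\end{proof}

\subsection{The descent}

\begin{lem}\label{lem:mono}
Let $(X,B)$ be a 2-pair with $V$ smooth. It belongs to a family of 2-pairs over a smooth curve $T^0$ such that the $V_t$ are smooth, the $V'_t$ form a topological fibre bundle, and the monodromy of $H$ around some puncture of $T^0$ has infinite order.
\end{lem}

\begin{proof}
Consider a locally trivial deformation of $(S,D,\iota)$ with Kodaira--Spencer class $\kappa$. By Griffiths' formula, computed in orbifold charts, the derivative of the line $F^2H$ is the contraction of $\kappa$ with $\Omega$. By lemma~\ref{lem:hodge}(1), this can be any element of $\Gr^1_FH$. That space has dimension $b_2-1$, which is positive by proposition~\ref{pro:rigid}.

We can therefore choose an algebraic deformation over a smooth curve $T^0$ along which $F^2H$ is not constant. If $H/W_2H$ has rank two, we can also arrange that its Hodge structure is not constant. Apply lemma~\ref{lem:down}, and shrink $T^0$ so that the $V'_t$ form a fibre bundle. Then $H$ is a graded-polarisable admissible variation of mixed Hodge structure \cite{SZ}. Suppose that all its local monodromies have finite order.

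If $H/W_2H$ has rank two, it defines a nonconstant holomorphic $j$-invariant on $T^0$. As the local monodromies are finite, this function is bounded near every puncture. That is impossible.

Suppose that $H/W_2H$ has rank one. The weight-graded pieces are then polarised of Tate type, so they have finite monodromy. After a finite cover of $T^0$ they are constant. The local monodromies of $H$ are now unipotent, hence trivial. Let $\gamma$ generate the annihilator of $W_2H$ in the dual integral lattice, and let $\beta$ be any element of that lattice. The ratio
\[
\psi_\beta=\int_\beta\Omega_t\Big/\int_\gamma\Omega_t
\]
is well defined modulo $\ZZ$. By admissibility, the Hodge filtration extends across the punctures compatibly with the weight-graded pieces. So $\psi_\beta$ extends holomorphically. Thus $\exp(2\pi i\psi_\beta)$ is holomorphic on a compact curve, hence constant. This holds for all $\beta$, so $F^2H$ is constant, a contradiction.
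\end{proof}

\begin{pro}\label{pro:drop}
For every 2-pair $(X,B)$ with $V$ smooth, there is a 2-pair $(X_1,B_1)$ with $V_1$ smooth and $b_2(X_1,B_1)<b_2(X,B)$.
\end{pro}

\begin{proof}
Take the family of lemma~\ref{lem:mono}, and let $0$ be a puncture with monodromy of infinite order.

\paragraph{The limit}
By (C), after a base change the surfaces $X_t$ extend to a qG-family $\mathcal X\to T$ with $0\in T$ and $X_0\in\fF$. After a further base change, we may multiply $\sigma$ by an even power of a local parameter at $0$ so that its divisor does not contain $X_0$. Write this divisor as $-2\mathcal B$, and put $B_0=\mathcal B|_{X_0}$.

Then $2B_0\in|-2K_{X_0}|$. The pair $(X_0,B_0)$ is not klt, since otherwise the nearby pairs would be. So it is a 2-pair.

The complement $\mathcal V$ of $\mathcal B$ is affine over $T$. Let $\mathcal V'=\Spec(\oo_{\mathcal V}\oplus\omega_{\mathcal V/T})$ be its double cover. It is Cohen--Macaulay, so its central fibre is normal and equals $V'_0$. Thus $\mathcal V'\to T$ is a smoothing of an affine surface with Du Val singularities.

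\paragraph{The part that stays bounded}
Embed $\mathcal V'$ as a closed subvariety of $\CC^k\times T$ in such a way that $\iota$ acts by a unitary matrix. Choose a closed ball centred at the origin, so large that its boundary and all larger spheres meet $V'_0$ transversely at smooth points. For small $t\neq0$, let $M_t$ be the intersection of $V'_t$ with this ball. Up to homotopy, $M_t$ is obtained from $V'_0$ by replacing a neighbourhood of each singular point by its Milnor fibre.

The squared norm is a strictly plurisubharmonic exhaustion of $V'_t$. By the argument of Andreotti and Frankel \cite{AF}, $M_t$ has the homotopy type of a 2-complex, and $V'_t$ is obtained from $M_t$ by attaching cells of dimension at most two. Hence
\[
H_2(M_t,\QQ)^-\longrightarrow H_2(V'_t,\QQ)^-
\]
is injective. This map commutes with the monodromy around $0$.

On the source, the monodromy has finite order, because Du Val singularities admit a simultaneous resolution after a finite base change \cite{Ar}. On the target it has infinite order. Therefore
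\begin{equation}\label{eq:drop}
\dim H_2(M_t,\QQ)^-<b_2(X,B).
\end{equation}

\paragraph{Smoothing the limit}
Let $(X_1,B_1)$ be obtained from $(X_0,B_0)$ by proposition~\ref{pro:smooth}. Then $2e(V_1)=e(M_t)$ and $b_0(X_1,B_1)=\dim H_0(M_t)^-$. Since $\iota$ acts freely on $M_t$, lemma~\ref{lem:hodge}(2) gives
\[
b_2(X_1,B_1)=\tfrac12e(M_t)-\dim H_0(M_t)^-=\dim H_2(M_t)^--\dim H_1(M_t)^-.
\]
Now apply \eqref{eq:drop}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:two}]
If the family of $X$ contains no $\Cs$-surface, then $(X,\frac12C)$ is a 2-pair. By proposition~\ref{pro:smooth}, there is a 2-pair with $V$ smooth. Proposition~\ref{pro:drop} then produces an infinite decreasing sequence of positive integers.
\end{proof}

\section{MMP}\label{sec:mmp}

We keep the family $\fF$. The minimal model program, together with theorem~\ref{thm:two}, now turns any place into a core.

\begin{pro}\label{pro:mmp}
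Let $X\in\fF$, and let $B$ be an anticanonical $\QQ$-divisor with a place $E$. Then $X$ is elliptic or octahedral, and $E$ is the only place of $B$.
\end{pro}

\begin{proof}
The pair $(X,B)$ is log canonical by lemma~\ref{lem:weak}. Let $f\colon Y\to X$ extract $E$ and nothing else, with $Y=X$ if $E$ lies on $X$. Write $K_Y+B_Y=f^*(K_X+B)$. The surface $Y$ is of Fano type. The divisor $-(K_Y+E)$ is $\QQ$-linearly equivalent to $B_Y-E$, which is effective and does not contain $E$.

Run the $-(K_Y+E)$-MMP. It gives a morphism $g\colon Y\to Z$ that does not contract $E$, with $N=-(K_Z+E)$ semiample and
\[
-(K_Y+E)=g^*N+G,\qquad G\geq0\ \text{exceptional}.
\]
The pair $(Z,E)$ is log canonical. It suffices to show that it is a core. Indeed, $(X,B)$ is crepant birational to $(Z,E+\Gamma)$ for some effective $\Gamma\sim_\QQ N$, so lemma~\ref{lem:core} then gives the uniqueness of the place.

Conversely, every effective $\Gamma\sim_\QQ N$ gives an anticanonical $\QQ$-divisor on $X$, crepant to $E+\Gamma$, with $E$ as a place. By lemma~\ref{lem:weak}(1), no such $\Gamma$ contains $E$. By theorem~\ref{thm:two},
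\begin{equation}\label{eq:two}
h^0(Z,2N)=0.
\end{equation}
The first of these facts shows that $N$ is not big, and that $E$ is horizontal if $N$ defines a fibration. Two cases remain.

\paragraph{Case 1: $N\sim_\QQ0$}
By \eqref{eq:two}, the order $r$ of $N$ in the class group is at least three. Let $S\to Z$ be the associated $\mu_r$-cover, and let $\widetilde E$ be the preimage of $E$. The cover is \'etale in codimension one. So $S$ is of Fano type, hence rational, and $(S,\widetilde E)$ is log canonical with $K_S+\widetilde E\sim0$.

Since $H^1(\oo_S)=0$, the nodal curve $\widetilde E$ is connected. It has trivial dualising sheaf, so it is a smooth elliptic curve or a cycle of rational curves. Taking residues shows that $\mu_r$ acts faithfully on $H^0(\omega_{\widetilde E})$. An automorphism of a cycle acts on this line by $\pm1$. So $\widetilde E$ is smooth and $r\in\{3,4,6\}$.

The different on $\widetilde E$ has degree zero, so $S$ is smooth along $\widetilde E$. Elsewhere $S$ is klt and Gorenstein. Thus $(Z,E)$ is an elliptic core.

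\paragraph{Case 2: $N$ defines a fibration $Z\to\PP^1$ with $E$ horizontal}
The divisor $K_Z+E$ is trivial on the fibres, so the general fibre is rational and $E$ is a bisection. As $(K_Z+E)\cdot E<0$, the normalisation of $E$ is rational. It is therefore branched over two points, which we take to be $x=0,\infty$. The generic fibre is a projective line over $\CC(x)$, and we can choose a coordinate $w$ on it in which $E$ is $w^2=x$.

Since $K_Z+E$ is a pullback from the base, \eqref{eq:omega} shows that $(Z,E)$ is crepant birational to $(Q,E_Q+\sum c_p\Phi_p)$ for some $c_p\in\QQ$. Moreover, $N$ is the pullback of $[\infty]-\sum c_p[p]$. Positivity of $N$ on the base and \eqref{eq:two} give
\[
\sum c_p<1\qquad\text{and}\qquad\sum\lceil2c_p\rceil\geq3.
\]

The different on the normalisation of $E$ can be computed on either model. On $Z$, its coefficients lie in $\{0,\frac12,\frac23,\frac34,\dots\}\cup\{1\}$. So this set contains $2c_0$, $2c_\infty$, and $c_p$ for all $p\neq0,\infty$.

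The first inequality allows at most one $p\neq0,\infty$ with $c_p>0$, and the second requires one. We may take it to be $p=1$. If $c_0$ and $c_\infty$ were both nonzero, then $\sum c_p\geq\frac14+\frac14+\frac12=1$. By symmetry we may assume that $c_\infty=0$. The second inequality now gives $c_0\geq\frac14$ and $c_1\geq\frac23$. The next possible values are $\frac13$ and $\frac34$, and either would violate the first inequality. Hence $c_0=\frac14$ and $c_1=\frac23$, and $(Z,E)$ is an octahedral core.
\end{proof}

\section{Degenerations}\label{sec:end}

We can now prove the remaining statements of the introduction.

\begin{proof}[Proof of theorem~\ref{thm:geom}]
A $\Cs$-surface has an anticanonical $\QQ$-divisor with two places, by lemma~\ref{lem:datum}. In a family without $\Cs$-surfaces no member has one, by proposition~\ref{pro:mmp}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:series}]
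Part (1) is proposition~\ref{pro:mmp}.

For (2), proposition~\ref{pro:Pcore} and lemma~\ref{lem:core} show that $P_1,\dots,P_{10}$ are given by a row in the upper half of table~\ref{tab}. Each of these rows violates condition (b) of theorem~\ref{thm:num}. The $P_m$ are constant on the family, so proposition~\ref{pro:Pcstar} excludes a $\Cs$-surface.

Part (3) follows from proposition~\ref{pro:infinite}, since $K_X^2$ is constant on a family.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:num}]
Proposition~\ref{pro:Pcstar} shows that (a) implies (b), and table~\ref{tab} shows that (b) implies (c). Neither implication uses the bound on $\mld X$.

Suppose that (a) fails. Every exceptional del Pezzo surface has $\mld\geq3/35$ \cite[Theorem~1.9]{LS}, so $X$ is not exceptional. By proposition~\ref{pro:mmp}, it is elliptic or octahedral. Since $3/35<1/10$, proposition~\ref{pro:Pcore} and lemma~\ref{lem:core} show that (c) fails.
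\end{proof}

\end{document}
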